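# A short proof of the reverse plus construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolland proved that every split extension of the fundamental group of a closed manifold $N^n$, $n\ge 6$, by a finitely presented superperfect group is realized by a one-sided s-cobordism. We give a short proof. The handles are found inside $N\times[0,1]$ by general position, and the relators are chosen so that the handles cancel algebraically in pairs. The proof needs no finiteness assumption on the kernel and extends to $n=5$. We also give a short proof of Rolland's application to pseudo-collars.

## 1. Introduction

Manifolds are smooth unless stated otherwise. A group $S$ is *superperfect* if $H_1(S;\mathbb Z)=H_2(S;\mathbb Z)=0$.

**Theorem 1.** *Let $N$ be a closed connected $n$-manifold, $n\ge5$, with $\pi_1N=Q$. Let*
$$1\longrightarrow S\longrightarrow G\xrightarrow{\ \Phi\ }Q\longrightarrow 1$$
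*be a split extension with $G$ finitely presented and $S$ superperfect. Then there is a compact cobordism $(W;N,M)$ such that*

1. *$N\hookrightarrow W$ is a simple homotopy equivalence;*
2. *there is an isomorphism $\pi_1M\cong G$ under which $\pi_1M\to\pi_1W=Q$ is $\Phi$.*

### Previous results

Rolland proved this for $n\ge6$ and $S$ finitely presented, in which case $G$ is automatically finitely presented. It is the main theorem of his thesis [R1, Theorem 1.2.1]. It appears with essentially the same proof in [R2] and is applied again in [R3]. That proof is the simplest earlier one I know.

The case $N=S^n$ contains Kervaire's theorem that every finitely presented superperfect group is the fundamental group of a homology sphere [K]. For locally perfect kernels, Hausmann and Vogel [H, HV] developed a more elaborate theory that classifies such cobordisms by maps into a plus construction of $BG$. Su and Ye [SY] classify one-sided h-cobordisms when the other end, $M$, is given.

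### What is new

The main contribution is the proof in Section 2. It keeps Rolland's outline, in which $W$ is the complement in $N\times[0,1]$ of a collar with handles of index 1, 2 and 3. Two changes remove most of the work.

- We find each handle inside $N\times[0,1]$, instead of attaching it abstractly and then reconstructing the product.
- We normalize the relators of $G$ so that every boundary map sends each basis element to a basis element or to zero.

| Step in [R1, Chapter 3] | Replacement |
|---|---|
| Choosing framings and constructing cancelling 2-, 3- and 4-handles | Thickening embedded discs |
| Using a presentation with slide relators to prove that $\ker\partial_2$ is free | A subset of the 2-handles is a basis |
| Altering embedded spheres relative to the cancelling handles | A subtraction in $\pi_2$ |
| Computing compactly supported cohomology, then building a retraction from a theorem on mod $L$ equivalences | Turning the handles upside down |
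| Correcting the torsion by the realization theorem | The torsion is visibly zero |

No presentation of $S$ is used, so $S$ need not be finitely generated or even locally perfect. Section 3 gives an example, the extra step for $n=5$, and the PL and topological versions. I claim no priority for the case $n=5$ with locally perfect kernel, which lies in the setting of [H, HV]. Section 4 reproves Rolland's theorem on pseudo-collars, with one elementary invariant replacing the group theory of [R1, §§4.2–4.4].

The techniques are classical. Taking the complement of a thickened acyclic complex goes back to Newman [N], and the use of Hopf's theorem follows Kervaire [K]. Finding handles inside a given manifold is familiar from Siebenmann's thesis [Si]. The subtraction in $\pi_2$ is the homotopy-theoretic content of a device of Guilbault and Tinsley [GT] that Rolland uses.

### Tools

Besides elementary algebraic topology and handle theory, Section 2 uses three textbook facts.

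- **General position.** If $2k<\dim W$, any finite family of maps $(D^k,S^{k-1})\to(W,\partial W)$ is homotopic, through maps of pairs, to a family of disjoint neat embeddings.
- **Hopf's theorem** [B, II.5.2]. For a connected complex $Y$, the sequence $\pi_2Y\to H_2Y\to H_2(\pi_1Y)\to0$ is exact.
- **Whitehead torsion** [M]. Suppose an inclusion of finite connected complexes is an isomorphism on $\pi_1$ and the relative chain complex of universal covers is acyclic. Then it is a homotopy equivalence, and it is simple if that based complex has zero torsion. Handles may be used in place of cells. Torsion is additive under composition.

## 2. Proof of Theorem 1 for $n\ge6$

Put $Z=N\times[0,1]$ and $R_0=N\times[0,\tfrac12]$. Identify $N$ with $N\times\{1\}$, and identify $\pi_1R_0=\pi_1Z=Q$. We will construct submanifolds
$$R_0\subset R_1\subset R_2\subset R_3\subset N\times[0,1),$$
where $R_k$ is obtained by attaching finitely many $k$-handles to the upper boundary of $R_{k-1}$. Corners are rounded as usual. Let $W_k$ be the closure of $Z\setminus R_k$, and let $M_k=R_k\cap W_k$. The cobordism will be $(W_3;N,M_3)$.

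Turned upside down, a $j$-handle is an $(n+1-j)$-handle. So, up to collars, $R_k$ is obtained from $M_k$, and $Z$ from $W_k$, by attaching handles of index at least $n+1-k$. Hence
$$(R_k,M_k)\ \text{ and }\ (Z,W_k)\ \text{ are }(n-k)\text{-connected}.\tag{1}$$

**Lemma.** *Let $k\in\{2,3\}$ and suppose $R_{k-1}$ has been constructed. Given finitely many maps $S^{k-1}\to R_{k-1}$ that are null-homotopic in $Z$, one can form $R_k$ by attaching $k$-handles along maps homotopic to them in $R_{k-1}$.*

*Proof.* By (1), the pairs $(R_{k-1},M_{k-1})$ and $(Z,W_{k-1})$ are $k$-connected. So the spheres can be homotoped into $M_{k-1}$, and they are then null-homotopic in $W_{k-1}$. This gives maps $(D^k,S^{k-1})\to(W_{k-1},M_{k-1})$. Since $2k<n+1$, general position makes them disjoint neat embeddings. Bundles over discs are trivial, so their tubular neighbourhoods are the required handles. ∎

For $Y\subset Z$, let $\widehat Y$ be its preimage in the universal cover of $Z$. The handle chain complex consists of the groups
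$$C_k=H_k(\widehat R_k,\widehat R_{k-1}).$$
Each $C_k$ is a free $\mathbb ZQ$-module, with a basis given by one oriented lift of each $k$-handle. Note that $\widehat R_0$ is simply connected.

### Step 1. The 1-handles

Use the splitting to regard $Q$ as a subgroup of $G$. Since $G=SQ$ is finitely generated, it is generated by $Q$ and finitely many elements $s_1,\dots,s_a$ of $S$.

Form $R_1$ by attaching $a$ trivial 1-handles to $R_0$ inside a small ball of $Z$. Then $\pi_1R_1=Q*F$, where $F$ is free on loops $x_1,\dots,x_a$ lying in that ball. Define a surjection
$$\theta:Q*F\to G,\qquad \theta|_Q=\mathrm{id},\quad\theta(x_i)=s_i.$$
The inclusion $R_1\subset Z$ induces $\Phi\theta$, since both maps fix $Q$ and kill $F$. Put
$$K=\ker(\Phi\theta)=\pi_1\widehat R_1,\qquad L=\ker\theta,$$
so that $K/L\cong S$. We have
$$K/[K,K]=H_1(\widehat R_1)\cong H_1(\widehat R_1,\widehat R_0)=C_1.$$
Write $[w]\in C_1$ for the class of $w\in K$. The $[x_i]$ form the handle basis, and $[qwq^{-1}]=q[w]$ for $q\in Q$.

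### Step 2. The 2-handles

Since $K/L$ is perfect, $K=L\,[K,K]$. So there are elements
$$u_1,\dots,u_a\in L\quad\text{with}\quad[u_i]=[x_i].$$

Since $Q*F$ is finitely generated and $G$ is finitely presented, $L$ has a finite set of normal generators in $Q*F$. The classes $[qu_iq^{-1}]=q[x_i]$ generate $C_1$ as an abelian group. So we can multiply each normal generator by a product of conjugates of the $u_i^{\pm1}$ to obtain elements
$$v_1,\dots,v_b\in L\quad\text{with}\quad[v_j]=0.$$
The $u_i$ and $v_j$ together still normally generate $L$.

These loops are null-homotopic in $Z$, because $L\subset K$. Use the Lemma to form $R_2$ by attaching 2-handles $d_i$ along the $u_i$ and $e_j$ along the $v_j$. Then $\pi_1R_2=G$, and $R_2\subset Z$ induces $\Phi$. For suitable oriented lifts,
$$\partial d_i=[x_i],\qquad\partial e_j=0.$$

### Step 3. The 3-handles

Each $e_j$ lies in $\ker(\partial:C_2\to C_1)=H_2(\widehat R_2,\widehat R_0)$. Both maps in
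$$\pi_2R_2=\pi_2\widehat R_2\longrightarrow H_2(\widehat R_2)\longrightarrow H_2(\widehat R_2,\widehat R_0)$$
are onto. For the first, this is Hopf's theorem, since $\pi_1\widehat R_2=S$ and $H_2(S)=0$. For the second, it follows from $H_1(\widehat R_0)=0$. Choose $\sigma_j\in\pi_2R_2$ mapping to $e_j$.

The group $\pi_2R_0$ maps isomorphically to $\pi_2Z$ and trivially to $H_2(\widehat R_2,\widehat R_0)$. So, after subtracting an element of $\pi_2R_0$, we may assume that $\sigma_j$ is null-homotopic in $Z$.

Use the Lemma to form $R_3$ by attaching 3-handles $f_j$ along the $\sigma_j$. The fundamental group is unchanged. For suitable oriented lifts, the whole handle complex is
$$\partial f_j=e_j,\qquad\partial e_j=0,\qquad\partial d_i=[x_i].\tag{2}$$

### Step 4. The complement

Put $W=W_3$ and $M=M_3$. By (1), the inclusions induce isomorphisms
$$\pi_1M\cong\pi_1R_3=G,\qquad\pi_1W\cong\pi_1Z=Q.$$
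They identify $\pi_1M\to\pi_1W$ with $\pi_1R_3\to\pi_1Z$, which is $\Phi$.

Now $Z$ is obtained from $W$ by attaching the same handles upside down. The incidence numbers of lifted handles are the intersection numbers of attaching spheres with belt spheres. Turning the handles over exchanges these two kinds of sphere, so it preserves the incidence numbers up to sign. By (2), the based handle complex of $(\widehat Z,\widehat W)$ is therefore a direct sum of complexes
$$0\to\mathbb ZQ\xrightarrow{\ \pm1\ }\mathbb ZQ\to0.$$
It is acyclic and has zero torsion, so $W\hookrightarrow Z$ is a simple homotopy equivalence. The composite $N\hookrightarrow W\hookrightarrow Z=N\times[0,1]$ is also one. Hence $N\hookrightarrow W$ is a simple homotopy equivalence. ∎

This completes the proof of Rolland's theorem. The remaining sections give extensions and an application.

## 3. Complements

### Dimension five

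The hypothesis $n\ge6$ was used only to embed the 3-discs in the Lemma. When $n=5$, general position gives immersed 3-discs in the 6-manifold $W_2$. Their boundaries are disjointly embedded in $M_2$, and they have finitely many transverse interior double points. We remove these by the Whitney move at the boundary, as in Wall's proof of the $\pi$–$\pi$ theorem [W, Chapter 4].

Join a double point to $M_2$ by an arc in each of its two sheets, with the arcs otherwise disjoint and avoiding the other double points. By (1), the map $\pi_1M_2\to\pi_1W_2$ is $\Phi$, which is onto. So the two arcs, together with an arc in $M_2$, bound a triangle in $W_2$.

By general position, the triangle is embedded and meets the discs only along the two arcs. Push one sheet across it. There is no framing obstruction, because the frame is prescribed along only two sides of the triangle. This homotopy of maps of pairs removes the double point and creates no others.

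Thus the Lemma, and with it Theorem 1, holds for $n=5$.

### Other categories

Let $n\ge6$. For PL manifolds, Section 2 applies with regular neighbourhoods in place of tubular neighbourhoods.

A closed topological $n$-manifold $N$ has a handle decomposition [KS]. Let $U$ be the interior of the union of the handles of index at most 2. Then $\pi_1U=Q$. Moreover, $U$ is smoothable, because it has the homotopy type of a 2-complex and $\mathrm{TOP}/\mathrm O$ is 2-connected [KS].

Steps 1–3 do not need the base manifold to be compact, so we can carry them out in $U\times[0,1]$. Attach the resulting handles to $N\times[0,\frac12]$. This gives the same fundamental group and the same complex (2), so Step 4 applies.

### A kernel that is not finitely generated

Rolland [R1, §1.1] records the following example of Daverman and Tinsley:
$$G=\langle x,y,t\mid y=[y,y^x],\ txt^{-1}=y\rangle\longrightarrow\langle t\rangle=\mathbb Z,\qquad x,y\mapsto1.$$
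Its kernel $S$ is perfect and nontrivial, but has no nontrivial finitely generated perfect subgroup. He notes that neither his theorem nor the Hausmann–Vogel theory applies to it.

Theorem 1 does apply. Consider the infinite cyclic cover of the presentation complex, relative to the line covering the loop $t$. Over $\mathbb Z[t^{\pm1}]$, its two 2-cells have boundaries $[y]$ and $t[x]-[y]$, which form a basis of the 1-chains. So the cover is acyclic, and $S$ is superperfect by Hopf's theorem. The extension splits because $\mathbb Z$ is free.

## 4. Uncountably many pseudo-collars

A *homotopy collar* is a manifold $E$ with compact boundary such that $\partial E\hookrightarrow E$ is a homotopy equivalence. It is a *pseudo-collar* if it contains arbitrarily small neighbourhoods of infinity that are homotopy collars. Two manifolds are *homeomorphic at infinity* if they have homeomorphic closed neighbourhoods of infinity.

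Thompson's group $V$ is finitely presented, simple, and contains every finite group [CFP]. It is also acyclic [SW]. Hence $S=V*V$ is finitely presented and superperfect. For $n\geq 6$, the following is [R1, Theorem 1.2.2].

**Theorem 2.** *Let $N$ be a closed connected $n$-manifold with $n\ge5$ and $\pi_1N=\mathbb Z$. There are uncountably many pseudo-collars with boundary $N$, no two homeomorphic at infinity. The fundamental group at infinity of each is represented by a sequence of surjections $\mathbb Z\leftarrow G_1\leftarrow G_2\leftarrow\cdots$ whose kernels are all isomorphic to $S=V*V$.*

*Proof.* We use Rolland's groups, but distinguish them differently.

For each prime $p$, choose an element of order $p$ in the first free factor of $S$. Let $\varphi_p\in\operatorname{Aut}S$ fix the first factor and conjugate the second by this element. Then $\varphi_p$ has order $p$. It is not inner, because the centralizer of the first factor is the centre of that factor, which is trivial. So $\varphi_p$ also has order $p$ in $\operatorname{Out}S$.

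For an infinite set of primes $P=\{p_1<p_2<\cdots\}$, put
$$G_k=S^k\rtimes\langle t\rangle,$$
where $t$ has infinite order and acts on the $i$th factor by $\varphi_{p_i}$. Forgetting the last factor is a split surjection $G_k\to G_{k-1}$ with kernel $S$.

Starting from $N_0=N$, Theorem 1 gives cobordisms $(Y_k;N_{k-1},N_k)$ realizing these maps. Let
$$T_k=Y_{k+1}\cup Y_{k+2}\cup\cdots,\qquad E_P=T_0.$$
Each finite union $Y_{k+1}\cup\dots\cup Y_l$ deformation retracts to $N_k$. By compactness and Whitehead's theorem, $N_k\hookrightarrow T_k$ is a homotopy equivalence. So $E_P$ is a pseudo-collar, and $(\pi_1T_k)$ is the inverse sequence $(G_k)$.

For a group $H$, let $A(H)$ be the abelianization of the quotient of $H$ by its centre. A surjection $H\to H'$ induces a surjection $A(H)\to A(H')$.

Put $m_k=p_1\cdots p_k$. The commutator subgroup of $G_k$ is $S^k$, and $t^{m_k}$ is central. Conversely, if $st^j$ is central with $s\in S^k$, then every $\varphi_{p_i}^{\,j}$ with $i\le k$ is inner, so $m_k$ divides $j$. Therefore
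$$A(G_k)\cong\mathbb Z/m_k.$$

Suppose $E_P$ and $E_{P'}$ have homeomorphic closed neighbourhoods of infinity, and identify those neighbourhoods. Write $T'_l$ and $m'_l$ for the objects belonging to $P'$. For every large $k$ there are $l$ and $r$ with
$$T_r\subset T'_l\subset T_k.$$
Since $\pi_1T_r\to\pi_1T_k$ is onto, so is $\pi_1T'_l\to\pi_1T_k$. Applying $A$ shows that $m_k$ divides $m'_l$. Hence $P\subset P'$, and by symmetry $P=P'$. As there are uncountably many infinite sets of primes, the theorem follows. ∎
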